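\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathfrak M}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}
\title{A characterization of well-quasi-ordered ages\\ of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the age of a relational structure is well-quasi-ordered if and only if it does not embed $[\omega]^{<\omega}$, the poset of finite sets of integers. No restriction is put on the number of relations or on their arities. This establishes, for every signature, the statement that Pouzet conjectured for graphs. It follows that an age has a height only if it is well-quasi-ordered, and that the orbits of finite sets under a permutation group either are well-quasi-ordered or contain a copy of $[\omega]^{<\omega}$. For a monadically NIP structure with finite profile, the copy can be built from any given infinite antichain.
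\end{abstract}

\section{Introduction and summary of results}

A poset is \emph{well-quasi-ordered} (wqo) if it is well-founded and has no infinite antichain. A classical result expresses this through initial segments.

\begin{theorem}[Higman \cite{higman}]\label{higman}
A poset is wqo if and only if its initial segments, ordered by inclusion, form a well-founded set.
\end{theorem}

The ideals, that is, the non-empty directed initial segments, do not suffice here: consider an infinite antichain with a top element added. In this paper we show that they do suffice for ages. The \emph{age} $\A(R)$ of a relational structure $R$ is the set of its finite restrictions, taken up to isomorphism and ordered by embeddability \cite{fraisse}. An age \emph{has a height} if the ages included in it form a well-founded set; see \cite[Section 4]{profile} for the role of this notion.

A long-standing conjecture of Pouzet, recorded for ages of graphs as Problem~1 of \cite{pz}, asserts that an age which is not wqo embeds the poset $[\omega]^{<\omega}$ of finite subsets of $\omega$. The closest published result that we know is due to Pouzet and Zaguia \cite{pz}, who proved the conjecture for bipartite permutation graphs. We prove it for all relational structures.

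An \emph{independent sequence} for an age $\A$ is a sequence $(e_n)_{n<\omega}$ of finite subsets of a structure $N$, with $\A(N)\subseteq\A$, such that no $e_n$ embeds in $\bigcup_{k\neq n}e_k$. Here and below, a subset is identified with the structure induced on it.

\begin{theorem}\label{main}
Let $\A$ be the age of a relational structure of arbitrary signature. The following properties are equivalent:
\begin{enumerate}[(i)]
\item $\A$ is wqo;
\item $\A$ has a height;
\item $\A$ includes at most countably many ages;
\item no chain of ages included in $\A$ is isomorphic to $\QQ$;
\item $[\omega]^{<\omega}$ does not embed in $\A$;
\item there is no independent sequence for $\A$.
\end{enumerate}
\end{theorem}

This applies to hypergraphs, to posets and to atomic classes of permutation patterns. It does not extend to hereditary classes which are not directed, as is shown by the cycles together with their induced subgraphs. Since unbounded arities are allowed, we may take as relations all the orbits of a group on tuples. We obtain:

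\begin{corollary}
Let a group act on a set $E$. Order its orbits on the finite subsets of $E$ by inclusion of representatives. The resulting poset either is wqo or contains a copy of $[\omega]^{<\omega}$.
\end{corollary}

There is an earlier result of the same form for semilattices. Chakir and Pouzet \cite{cp}, extending a theorem of Pouzet and Sobrani, showed that a union-closed family of finitely generated initial segments of a well-founded poset either is wqo or embeds $[\omega]^{<\omega}$. An age, however, need not be a semilattice, and the union of two copies can create new substructures in an uncontrolled way.

The proof has two cases. A structure is \emph{monadically NIP} if none of its expansions by unary predicates has a theory with the independence property \cite{bs,shelah}. It has \emph{finite profile} if its age has finitely many members of each size.

\begin{theorem}\label{wild}
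If $R$ is not monadically NIP, there is an independent sequence for $\A(R)$.
\end{theorem}

\begin{theorem}\label{tame}
Let $R$ be monadically NIP with finite profile, and let $\mathcal B$ be an infinite antichain of $\A(R)$. Then there is an independent sequence for $\A(R)$ made of copies of members of $\mathcal B$.
\end{theorem}

For graphs, the obstructions to monadic NIP are known explicitly \cite{dmt}, and they have been applied to labelled well-quasi-ordering \cite{duron}. To deal with arbitrary arities we use instead the model-theoretic results of Braunfeld and Laskowski \cite{bl1,bl2}, who conjectured a link between wqo and monadic NIP for homogeneous structures \cite[Conjecture 1]{bl1}.

The main obstacle to Theorem \ref{tame} is that the large members of an antichain might, however they are put together, always produce the small ones. The next result excludes this. Say that $R$ is \emph{self-generating} for a sequence $(B_j)_{j<\omega}$ in $\A(R)$ if every age included in $\A(R)$ which contains infinitely many of the $B_j$ contains them all.

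\begin{proposition}\label{selfgen}
A monadically NIP structure with finite profile is not self-generating for any infinite antichain.
\end{proposition}

The deduction of Theorem \ref{tame} from this proposition makes no further use of monadic NIP. On the other hand, the sequence given by Theorem \ref{wild} is not drawn from a prescribed antichain. So the following remains open.

\begin{problem}
Does Theorem \ref{tame} hold without the hypothesis that $R$ is monadically NIP?
\end{problem}

\section{Definitions and known results}

We follow \cite{fraisse} for relational structures. We use freely compactness, saturated models, indiscernible sequences, and Ramsey's theorem with its finite product version \cite{grs}. Tuples are finite and are denoted by single letters. A set \emph{omits} a finite structure if it contains no copy of it.

\begin{lemma}\label{infprofile}
If $R$ does not have finite profile, there is an independent sequence for $\A(R)$.
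\end{lemma}

\begin{proof}
Let $e_0,e_1,\dots$ be pairwise non-isomorphic $n$-element subsets of $R$. Colour $k_0<\dots<k_n$ by the set of those $a\le n$ for which $e_{k_a}$ embeds in the union of the $n$ other sets, and take an infinite homogeneous set. Suppose that its colour contains some $a$. Fix the $n$ other indices so as to leave more than $2^{n^2}$ choices for $k_a$. Then a set of size at most $n^2$ has more than $2^{n^2}$ subsets, which is absurd. So the colour is empty. A copy of $e_k$ in the union of the other sets would lie in the union of $n$ of them, hence the homogeneous subsequence is independent.
\end{proof}

Suppose now that $R$ has finite profile. For each $n$, its $n$-tuples have finitely many quantifier-free types, and each of these is isolated by a quantifier-free formula. We may therefore assume that the signature is countable. Moreover, the structures $N$ with $\A(N)\subseteq\A(R)$ are exactly the models of the universal theory of $R$.

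\begin{theorem}[Braunfeld and Laskowski {\cite[Section 2 and Theorem 3.17]{bl2}}]\label{precoding}\leavevmode
\begin{enumerate}[(a)]
\item If $R$ is monadically NIP, so is every model of its universal theory.
\item Otherwise, some model of its universal theory contains tuples $u_s$ $(s\in\QQ)$ and elements $c_{s,t}$ $(s<t)$ with the following property. For some existential formula $\varphi$, possibly with parameters, and all $s'<s<t<t'$, we have
\[
\varphi(u_s,u_t,c_{s,t}),\qquad \neg\varphi(u_{s'},u_t,c_{s,t}),\qquad \neg\varphi(u_s,u_{t'},c_{s,t}).
\]
\end{enumerate}
\end{theorem}

The next statement takes place in a monster model of a complete theory $T$. We write f.s.\ for finitely satisfiable. A set $D$ including a model $M$ is \emph{full} if it realizes every type over $M$ in finitely many variables. Parts (a) and (b) are in \cite[Section 2]{bl1}. Parts (c) and (d) belong to \cite[Theorem 1.1]{bl1}, as corrected; see also \cite{bl3}. Parts (a)--(c) go back to Shelah \cite{shelah}.

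\begin{theorem}\label{fs}\leavevmode
\begin{enumerate}[(a)]
\item Let $D\supseteq M$ be full. Two types over a superset of $D$ which are f.s.\ in $M$ and agree over $D$ are equal.
\item Let $(a_t)_{t\in\QQ}$ be indiscernible. There are a model $M$ and a full $D\supseteq M$ such that the sequence is indiscernible over $D$ and each $\tp(a_t/D(a_s)_{s<t})$ is f.s.\ in $M$.
\item Let $T$ be monadically NIP, let $A$ include a model $M$, and let $\tp(b/A)$ be f.s.\ in $M$. For every element $c$, one of $\tp(b/Ac)$ and $\tp(bc/A)$ is f.s.\ in $M$.
\item Let $T$ be monadically NIP. An indiscernible sequence indexed by $\QQ$ which is indiscernible over each element of a set is indiscernible over that set.
\end{enumerate}
\end{theorem}

Finally, we need two facts on the subword order.

\begin{theorem}\label{words}
Let $\Sigma$ be a finite alphabet. Then $\Sigma^*$ is wqo \textup{(Higman \cite{higman})}. Each of its ideals is a finite product of factors of the form $\{\varepsilon,\sigma\}$, with $\sigma\in\Sigma$, or $\Gamma^*$, with $\Gamma\subseteq\Sigma$ \textup{(Jullien \cite{jullien}; see \cite{kp})}.
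\end{theorem}

\section{Grids and proof of Theorem \ref{wild}}

In this section $R$ is not monadically NIP. By Lemma \ref{infprofile}, we may assume that it has finite profile.

A \emph{grid}, in a structure $N$ with $\A(N)\subseteq\A(R)$, consists of a quantifier-free formula $\psi$, a tuple $p$, and tuples
\[
d_{ij}=(a_i,b_j,z_{ij},w_{ij})\qquad(i,j\in\QQ),
\]
where $z_{ij}$ is a single element, such that:
\begin{enumerate}
\item[(G1)] $\psi(d_{ij},p)$ holds for all $i,j$;
\item[(G2)] if $i'<i$, $j'<j$, and $w$ is a tuple of entries of the tuples $d_{st}$, then $\psi(a_{i'},b_j,z_{ij},w,p)$ and $\psi(a_i,b_{j'},z_{ij},w,p)$ both fail.
\end{enumerate}
Theorem \ref{precoding}(b) provides a grid. The $a_i$ are the $u_s$ with $s<0$, the $b_j$ are the $u_t$ with $t>0$ in reverse order, and the $w_{ij}$ are witnesses for the existential quantifiers.

Fix a grid in which the length of $d_{ij}$ is least possible. By the product Ramsey theorem and compactness we may assume, as in \cite{bl2}, that:
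\begin{enumerate}
\item[(G3)] the quantifier-free type of $(p,d_{i_1j_1},\dots,d_{i_nj_n})$ depends only on the order patterns of $(i_1,\dots,i_n)$ and $(j_1,\dots,j_n)$.
\end{enumerate}
By (G1) and (G2), the tuples $a_i$ and $b_j$ are non-empty.

\begin{lemma}\label{disjoint}
If $i<i'$ and $j<j'$, then $d_{ij}$ and $d_{i'j'}$ have no common entry. In particular, the $a_i$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Otherwise some coordinate of $d_{ij}$ is independent of $(i,j)$: use (G3) to compare any two pairs with a third one above both. By (G1) and (G2), this coordinate is not $z_{ij}$. Moving it into $p$ gives a shorter grid.
\end{proof}

Let $\ell$ be the length of $(d_{ij},p)$. We call $(i,j)$ a \emph{cell}, with \emph{row} $i$ and \emph{column} $j$. A \emph{box} is a product of two finite subsets of $\QQ$. For a set $G$ of cells, let $S(G)$ be the set of entries of $p$ and of the $d_{ij}$ with $(i,j)\in G$.

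A \emph{cut} of a subset of $N$ is a partition of it into two possibly empty \emph{sides}. It has \emph{rank at most $\rho$} if, for each $n\le\ell$, the $n$-tuples of either side have at most $\rho$ quantifier-free types over the other side. This property is preserved under restriction and under pullback along an embedding.

\begin{lemma}\label{cut}
For each $\rho$ there is an integer $k=k(\rho)>\ell$ with the following property. If $K$ is a $k\times k$ box, every cut of $S(K)$ of rank at most $\rho$ leaves some $d_{ij}$, $(i,j)\in K$, within one side.
\end{lemma}

\begin{proof}
Suppose that arbitrarily large boxes have cuts of rank at most $\rho$ which split every $d_{ij}$. By the product Ramsey theorem, we may assume that the side of an entry of $(d_{ij},p)$ depends only on its coordinate. We may also assume that the same assignment of sides is used for all these boxes. By (G3), this assignment defines a cut $(Y,Z)$ of $S(\QQ^2)$ of rank at most $\rho$. Say that the $z_{ij}$ lie in $Y$. We mark by a prime the part of a tuple which lies in $Y$.

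By (G3), each pair of automorphisms of $\QQ$ induces an automorphism of $S(\QQ^2)$ which preserves the cut. The tuples $(d'_{ij},p')$ have finitely many quantifier-free types over $Z$, so this type is constant on some $2\times2$ box. Any two cells can be moved into that box. Hence all the $(d'_{ij},p')$ have the same type over $Z$. Let $\theta$ be a quantifier-free formula, with parameters in $Z$, which isolates this type among the tuples of $Y$.

We check that $\theta$ and the $d'_{ij}$ form a grid. Condition (G1) is clear. Suppose that $\theta(a'_{i'},b'_j,z_{ij},v,p')$ holds, where $i'<i$ and $v$ consists of entries of the tuples $d'_{st}$. This tuple has the same type over $Z$ as $(d'_{i'j},p')$. Completing it by the part of $(d_{i'j},p)$ which lies in $Z$, we obtain $\psi(a_{i'},b_j,z_{ij},w,p)$ for a tuple $w$ forbidden by (G2). Columns are treated in the same way. The new grid is shorter, a contradiction.
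\end{proof}

Thus a large box orients the cuts of small rank, in the manner of a tangle \cite{rs}.

\begin{lemma}\label{heavy}
Let $k=k(\rho)$, let $K$ be a box with at least $2k$ rows and $2k$ columns, and consider a cut of $S(K)$ of rank at most $\rho$.
\begin{enumerate}[(a)]
\item One side, called \emph{heavy} for $K$, contains $a_i$ for all but fewer than $k$ rows $i$. It is the only side which contains $k$ of these $a_i$.
\item For each $m'$ there is $m$, depending only on $\rho$ and $m'$, such that if $K$ has at least $m$ rows and $m$ columns, then the heavy side contains all the $d_{ij}$ of some $m'\times m'$ subbox.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One side, $Y$, meets $b_j$ for at least $k$ columns. If $k$ of the $a_i$ met the other side, we would get a $k\times k$ box contradicting Lemma \ref{cut}.

(b) Keep the rows with $a_i\subseteq Y$, and colour each cell according to whether $d_{ij}\subseteq Y$. For $m$ large there is a homogeneous box with $\max(k,m')$ rows and columns. By Lemma \ref{cut}, its tuples lie in $Y$.
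\end{proof}

By (a), two boxes with at least $2k$ common rows have the same heavy side for a given cut.

We now produce cuts of small rank. Let $G\subseteq\omega^2$ be finite. For each element of $S(G)$ which is not an entry of $p$, choose a cell of $G$ and a coordinate at which it occurs; we say that the element is \emph{named} by this cell. By (G3), the quantifier-free type of a tuple is determined by its entries from $p$, the chosen coordinates, and the order patterns of the rows and columns.

Let $H$ be an interval of $\omega$ such that each cell of $G$ has both or neither of its indices in $H$. Let $Y_H$ be the set of elements named by cells in $H^2$. An index in $H$ compares with an index outside $H$ according to whether the latter is below or above $H$. Hence the cut $(Y_H,S(G)\setminus Y_H)$ has rank at most a number $\rho_0$ depending only on $\ell$.

Set $k:=k(\rho_0)$ and $h:=3k$. The \emph{band} is the set $\{(i,j)\in\omega^2:|i-j|<h\}$.

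\begin{lemma}\label{band}
There is $m'$ with the following property. If $K$ is an $m'\times m'$ box and $G\subseteq\omega^2$ is finite with at most $\ell$ cells outside the band, then $S(K)$ does not embed in $S(G)$.
\end{lemma}

\begin{proof}
List the elements of $S(G)$. Begin with the entries of $p$ and the elements named by cells outside the band, and continue by increasing row. Consider the cut given by an initial segment of the list. For some $t$, the band cells naming elements on the left have row at most $t$, and those on the right have row at least $t$. Let $E$ consist of the integers in $[t-h,t+h]$ and the indices of the cells outside the band. An index used on the left and one used on the right compare according to their positions relative to $E$. So all these cuts have rank at most a number $\rho_1$ depending only on $\ell$ and $h$.

Put $m':=2k(\rho_1)$, and suppose that $S(K)$ embeds in $S(G)$. Pull the cuts back to $S(K)$. At the start the right side is heavy, and at the end the left side is. At a step where the heavy side changes, at least two of the $a_i$ pass entirely from right to left. Only one element moves at each step, so this contradicts Lemma \ref{disjoint}.
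\end{proof}

\subsection{Proof of Theorem \ref{wild}}

Take $m'$ from Lemma \ref{band}, and then $m\ge h$ from Lemma \ref{heavy}(b) for $\rho_0$ and $m'$. We define finite intervals $J_0<J_1<\cdots$ of $\omega$ and sets $G_n\subseteq J_n^2$ by recursion. Write $s_n:=|S(G_n)|$. Choose $t_n$ larger than $\ell m^2$ and than all the $s_q$ with $q<n$. In $J_n$, choose $t_n$ disjoint \emph{marked} intervals of $m$ integers each, separated by gaps of more than $ms_q$ integers for all $q<n$. Let $G_n$ consist of the band cells in $J_n^2$ and the squares of the marked intervals.

For a cut of $S(G_n)$ of rank at most $\rho_0$, the squares of the $h$-element subintervals of $J_n$ all have the same heavy side, since consecutive ones share at least $2k$ rows. The marked squares have this heavy side too. We call it simply the heavy side.

We claim that $(S(G_n))_{n<\omega}$ is independent. Otherwise, for some $n$, there is an embedding $f$ of $S(G_n)$ into $S(G)$, where $G\subseteq\bigcup_{q\ne n}G_q$ and $|G|\le s_n$. The two indices of a cell of $G$ span an interval of at most $m$ integers. Merging those which overlap, we obtain intervals $H_1<\dots<H_u$. Each has at most $ms_n$ elements and lies in some $J_q$ with $q\neq n$.

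The sets $Y_v:=Y_{H_1}\cup\dots\cup Y_{H_v}$ and $Y_{H_v}$ define cuts of $S(G)$ of rank at most $\rho_0$, which we pull back along $f$. The set $Y_0=\emptyset$ is not heavy. The set $Y_u$ is heavy, since its complement has fewer than $k$ elements. Let $v$ be least such that $Y_v$ is heavy. Among $h$ consecutive rows of $J_n$, at least $h-2k=k$ satisfy $f(a_i)\subseteq Y_v\setminus Y_{v-1}$. Hence $Y_{H_v}$ is heavy.

By Lemma \ref{heavy}(b), each marked square of $G_n$ has an $m'\times m'$ subbox whose tuples $d_{ij}$ are mapped into $Y_{H_v}$. By Lemma \ref{disjoint}, this gives $t_n$ disjoint non-empty subsets of $Y_{H_v}$.

Let $H_v\subseteq J_q$. If $q<n$, then $t_n\le s_q$, contrary to the choice of $t_n$. If $q>n$, then $H_v$ meets at most one marked interval. So at most $\ell m^2<t_n$ elements of $Y_{H_v}$ are named by cells outside the band, and one of our subboxes, say $K$, avoids them all. The image of $p$ needs at most $\ell$ further cells. The restriction of $f$ to $S(K)$ now contradicts Lemma \ref{band}.\qed

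\section{Types in monadically NIP theories}

Let $T$ be a complete monadically NIP theory and $Q(x_1,\dots,x_r)$ a formula. When we write $Q(y_1,\dots,y_m)$, the tuples $y_a$ have total length $r$, and a distribution of the $r$ coordinates among them is understood. The \emph{$Q$-type} over a set $Z$ of a tuple $y$, of length at most $r$, records the truth values of $Q(y,z)$ for all distributions and all tuples $z$ from $Z$.

The letter $\Delta$ denotes a finite set of formulas $\delta(x,w)$, where $x$ is a single variable. A set $X$ is \emph{$\Delta$-finite over $C$} if its elements have finitely many $\Delta$-types over $C$.

\begin{lemma}\label{sep}
For every $\Delta$ there is a finite $\Delta'\supseteq\Delta$ with the following property. Let $C,X$ be subsets of a model $N$ of $T$, with $X$ $\Delta'$-finite over $C$. Then there is $X'\supseteq X$, $\Delta$-finite over $C$, such that the tuples of $X$ have finitely many $Q$-types over $C\cup(N\setminus X')$.
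\end{lemma}

\begin{proof}
By taking unions, it suffices to treat one distribution $Q(y,z)$. Suppose that for every $\Delta'$ there is a counterexample $N,C,X$. Necessarily $C\ne\emptyset$, since otherwise $X'=N$ works. For a pair of tuples $y=(y^0,y^1)$, let $\chi(y,z)$ say that $Q(y^0,z)$ and $Q(y^1,z)$ have different truth values.

In a counterexample we can choose recursively pairs $y_n$ of tuples of $X$, and tuples $z_n$, so that
\begin{enumerate}
\item[(1)] $\chi(y_n,z_n)$ holds, and $\chi(y_k,z_n)$ fails for $k>n$,
\end{enumerate}
and so that each entry of $z_n$ outside $C$ has a $\Delta$-type over $C$ which no entry of an earlier $z_k$ has. Indeed, let $X'$ consist of $X$ and all the elements whose $\Delta$-type has already occurred. Infinitely many tuples of $X$ are pairwise distinguished over $C\cup(N\setminus X')$, and two of them agree on $z_0,\dots,z_{n-1}$.

Pass to a subsequence in which each coordinate of $y_n$ has constant $\Delta'$-type over $C$, and each coordinate $z_n(u)$ either always lies in $C$ or never does. Fix a non-principal ultrafilter on $\omega$. For a coordinate $u$ of the second kind, let $\tau_u$ be the limit of the $\Delta$-types of the $z_n(u)$. Discarding finitely many $n$, we may assume that each $z_n(u)$ disagrees with $\tau_u$ on some formula over $C$. Let $c_n$ be a tuple from $C$ containing the parameters of these formulas and the entries of $z_n$ which lie in $C$. Its length can be fixed in terms of $\Delta$ and $r$. For each $n$, the element $z_k(u)$ agrees with $\tau_u$ over $c_n$ for almost all $k$. So, in a further subsequence:
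\begin{enumerate}
\item[(2)] for $n<k$ and every $u$, either $z_n(u)$ is an entry of $c_n$, or $z_n(u)$ and $z_k(u)$ have different $\Delta$-types over $c_n$;
\item[(3)] for every $v$, all the $y_n(v)$ have the same $\Delta'$-type over $\bigcup_k c_k$.
\end{enumerate}
Since $\Delta'$ is arbitrary, Ramsey's theorem and compactness give an indiscernible sequence $(y_t,z_t,c_t)_{t\in\QQ}$ which satisfies (1), (2), and (3) for complete types. Take $M$ and $D$ for this sequence from Theorem \ref{fs}(b).

The sequence $(c_t)$ is indiscernible over each $y_0(v)$, because by (3) we may replace $y_0(v)$ by $y_s(v)$ with $s$ above all the indices under consideration. By Theorem \ref{fs}(d), it is indiscernible over $Dy_0$. Thus $y_0c_0$ and $y_0c_{-1}$ have the same type over $D$, and so $\tp(y_0/Dc_0)$ is f.s.\ in $M$.

If $z_0(u)$ is not an entry of $c_0$, then $\tp(z_0(u)/Dc_0)$ is not f.s.\ in $M$. Otherwise it would equal $\tp(z_1(u)/Dc_0)$ by Theorem \ref{fs}(a), against (2). Apply Theorem \ref{fs}(c) to these entries, one after the other. The second alternative never occurs, so $\tp(y_0/Dc_0z_0)$ is f.s.\ in $M$. By Theorem \ref{fs}(a), $y_0$ and $y_1$ have the same type over $z_0$. This contradicts (1).
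\end{proof}

\begin{lemma}\label{replace}
Let $C$ be a small elementary submodel of a monster model $\mathfrak C$ of $T$, and let $\Delta$ be given. To each tuple $y$ of length at most $r$ one can assign a set $X(y)$, $\Delta$-finite over $C$, so that the following holds. If no entry of $y_b$ lies in $X(y_a)$ for $a<b$, and $\tp(y'_a/C)=\tp(y_a/C)$ for each $a$, then
\[
Q(y_1,\dots,y_m)\iff Q(y'_1,\dots,y'_m).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{sep} to the set of all entries of realizations of $\tp(y/C)$. Let $X(y)$ consist of all the elements having the $\Delta$-type of a member of the resulting set $X'$. Then $\Omega(y):=C\cup(\mathfrak C\setminus X(y))$ is invariant under the automorphisms fixing $C$. The realizations of $\tp(y/C)$ have finitely many $Q$-types over $\Omega(y)$.

In fact they have only one. Given two realizations $y',y''$, take a Morley sequence $v_0,v_1,\dots$ over $Cy'y''$ of a global coheir of $\tp(y/C)$. Both $y',v_0,v_1,\dots$ and $y'',v_0,v_1,\dots$ are indiscernible over $C$. In each sequence two terms have the same $Q$-type over $\Omega(y)$, and so, by invariance, all terms do.

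We prove the equivalence by induction on $m$, allowing some coordinates of $Q$ to be occupied by fixed elements of $C$. The case $m=1$ is clear. Let $y^*$ realize a coheir of $\tp(y_1/C)$ over $C$ and all the given tuples. The entries of $y_b$ and $y'_b$, for $b>1$, lie in $\Omega(y_1)$. So both $y_1$ and $y'_1$ may be replaced by $y^*$ without changing the two truth values. If these values differed, they would also differ with some tuple of $C$ in place of $y^*$. This contradicts the induction hypothesis.
\end{proof}

\section{Deciding relations and proof of Proposition \ref{selfgen}}

Suppose that $R$ is monadically NIP, has finite profile, and is self-generating for an antichain $(B_j)_{j<\omega}$. A \emph{block of index $j$} is a copy of $B_j$. A set is \emph{large} if it contains blocks of infinitely many indices.

A \emph{host} is a monadically NIP relational structure, in a countable signature extending that of $R$, whose reduct to the signature of $R$ is large and has age included in $\A(R)$. Thus a host contains blocks of all indices. A host $V$ \emph{refines} a host $W$ if its signature includes that of $W$ and it satisfies all the universal sentences true in $W$.

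Large substructures and elementary extensions are refinements. So are expansions by finitely many unary predicates or relations definable with parameters. A sequence of successive refinements has a common refinement, namely a non-principal ultraproduct, with missing symbols interpreted arbitrarily. It is monadically NIP by Theorem \ref{precoding}(a), since this property depends only on the finite reducts.

Let $Q$ be a relation in the signature of a host $W$. A set is \emph{$Q$-free} if it contains no $Q$-tuple. We say that $W$ \emph{decides} $Q$ if either $Q$ is empty, or every block of sufficiently large index contains a $Q$-tuple. Each alternative is preserved by refinement.

\begin{lemma}\label{decide}
Every relation of a host is decided by some refinement.
\end{lemma}

\subsection{Proof of Lemma \ref{decide}}

We argue by induction on the arity $r$ of $Q$. Suppose that no refinement of $W$ decides $Q$. Then:
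\begin{enumerate}
\item[(H)] in every refinement of $W$, the relation $Q$ is non-empty and there are $Q$-free blocks of arbitrarily large index.
\end{enumerate}
If $r=1$, the union of the $Q$-free blocks contradicts (H). So let $r\ge2$. Call a set \emph{idle} if no $Q$-tuple has an entry in it.

\begin{claim}\label{idle}
After refining $W$, we may assume that it has an idle unary relation $I$ with the following property. If $V$ refines $W$, $X\subseteq V\setminus I$, and the predicate $X$ is idle in some refinement of $(V,X)$, then $V\setminus X$ is large.
\end{claim}

\begin{proof}
Choose successive refinements $W_0,W_1,\dots$ of $W$, where $W_n$ has an idle unary relation $I_n$ including $I_{n-1}$ (with $I_{-1}=\emptyset$). At step $n$, choose them so as to maximize
\[
\iota_n:=\min\{|e\cap I_n|: e\text{ is a block of index }n\text{ in }W_n\}.
\]
This is possible because $\iota_n\le|B_n|$. Replace $W$ by a common refinement, expanded by $I:=\bigcup_n I_n$.

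Let $V'$ refine $(V,X)$, with $X$ idle in $V'$. For each $n$, the pair $(V',I\cup X)$ was a candidate at step $n$. So $V'$ has a block $e$ of index $n$ with
\[
|e\cap(I\cup X)|\le\iota_n\le|e\cap I_n|\le|e\cap I|.
\]
This block avoids $X$. The existence of such a block is an existential sentence, so it holds in $(V,X)$ too.
\end{proof}

From now on $V$ denotes a refinement of $W$. The elements outside $I$ are called \emph{active}.

\begin{claim}\label{split}
Let $Y,Z\subseteq V$ be disjoint, and suppose that the tuples of $Y$ have finitely many $Q$-types over $Z$. Then in some refinement of $(V,Y,Z)$, no $Q$-tuple contained in $Y\cup Z$ meets both $Y$ and $Z$.
\end{claim}

\begin{proof}
For each division of the coordinates into two non-empty parts, the corresponding $Q$-tuples form a finite union of products $Q_1\times Q_2$. Here $Q_1$ consists of the tuples of $Y$ of a given $Q$-type over $Z$, and $Q_2$ of the tuples of $Z$ completing them. These relations have arity less than $r$ and are definable with parameters in $(V,Y,Z)$. Add them to the signature and, by induction, decide them all. The decomposition is expressed by a universal sentence, so it persists. If both factors of a product remained non-empty, every block of large index would contain a $Q$-tuple, against (H). So all the products are empty.
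\end{proof}

A bound on the number of $Q$-types is also expressed by a universal sentence. Hence Claim \ref{split} can be applied to several named pairs $(Y,Z)$ in succession.

\begin{claim}\label{finite}
If $F$ is a finite set of active elements of $V$, then $V\setminus F$ is large.
\end{claim}

\begin{proof}
By iteration we may assume that $F=\{a\}$. If $(a,\dots,a)\in Q$, the $Q$-free blocks avoid $a$. Otherwise Claim \ref{split}, with $Y=\{a\}$ and $Z=V\setminus\{a\}$, makes $Y$ idle, and Claim \ref{idle} applies.
\end{proof}

\begin{claim}\label{labels}
Let $X\subseteq V$, and let $(e_n)_{n<\omega}$ be $Q$-free blocks of increasing indices such that the sets $E_n:=e_n\cap X$ are pairwise disjoint. Suppose that the tuples of length at most $r$ within each $E_n$ carry labels from a fixed finite set. Suppose also that, for $y_a$ from $E_{n_a}$ and $n_1<\dots<n_m$, the truth of $Q(y_1,\dots,y_m)$ depends only on the distribution and on the sequence of labels. Then $X$ is $Q$-free in some refinement of $(V,X)$.
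\end{claim}

\begin{proof}
We may assume that the label of a tuple determines its length. The union of infinitely many $e_n$ contains a block of index $j$, which lies in the union of $|B_j|$ of them. By Ramsey's theorem and diagonalization, we may therefore assume that the union of any $|B_j|$ of the $e_n$ with $n\ge j$ contains such a block.

Add to $(V,X)$ a sort $(\omega,<)$, the relation $x\in e_n$, and the labels. In a sufficiently saturated and strongly homogeneous elementary extension, take an increasing indiscernible sequence $(n_t)_{t\in\QQ}$ of non-standard integers. Write $e^t$ and $E^t$ for the sets with subscript $n_t$. Each $e^t$ is $Q$-free, the $E^t$ are pairwise disjoint, and the hypothesis on labels holds for them. The union of the $e^t$ is large, so in the signature of $(V,X)$ it is a refinement. By (H), it contains $Q$-free blocks $h_0,h_1,\dots$ of increasing indices.

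Choose a finite $S_k\subseteq\QQ$ with $h_k\subseteq\bigcup_{t\in S_k}e^t$. Let $w_k$ be the word, indexed by $S_k$, whose letter at $t$ is the set of labels of the tuples of $h_k\cap E^t$. By Theorem \ref{words}, we may assume that the $w_k$ increase in the subword order. They then generate an ideal $A_1\cdots A_l$, with factors as in that theorem.

Choose subsets $J_1<\dots<J_l$ of $\QQ$, where $J_i$ is a point if $A_i=\{\varepsilon,\sigma\}$ and an open interval if $A_i=\Gamma^*$. By indiscernibility, every increasing map $S_k\to\QQ$ is induced by an automorphism. So we can move each $h_k$ separately, without changing $w_k$, in such a way that:
\begin{itemize}
\item $S_k\subseteq J_1\cup\dots\cup J_l$, and the part of $w_k$ lying over $J_i$ belongs to $A_i$;
\item if $J_i$ is an open interval, the sets $S_k\cap J_i$ $(k<\omega)$ are pairwise disjoint.
\end{itemize}
Let $U:=\bigcup_k h_k$ and $X_i:=U\cap\bigcup_{t\in J_i}E^t$. Then $U$ refines $(V,X)$, and the $X_i$ partition $U\cap X$.

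Each $X_i$ is $Q$-free. If $J_i=\{t\}$, this is because $X_i\subseteq e^t$. Otherwise $A_i=\Gamma^*$. A $Q$-tuple in $X_i$ would consist of tuples $y_a$ from $E^{t_a}$, with $t_1<\dots<t_m$. Each $t_a$ belongs to just one $S_k$, so the label of $y_a$ belongs to a letter $\gamma_a\in\Gamma$. The word $\gamma_1\cdots\gamma_m$ lies in the ideal, hence is a subword of some $w_k$. Then $h_k$ contains a $Q$-tuple, a contradiction.

Finally, the $Q$-type of a tuple of $X_1\cup\dots\cup X_i$ over $X_{i+1}\cup\dots\cup X_l$ is determined by its ordered partition among the $E^t$ and by the labels of its parts. So there are finitely many such types. Applying Claim \ref{split} for each $i<l$ removes all the remaining $Q$-tuples from $X$.
\end{proof}

Say that $V$ has \emph{spread at most $\nu$} if its active elements can be partitioned into finite \emph{classes} so that each $Q$-tuple meets at most $\nu$ classes. The partition into singletons shows that $W$ has spread at most $r$. Spread at most $0$ means that $Q$ is empty. So $r$ applications of the next claim contradict (H), and complete the proof of Lemma \ref{decide}.

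\begin{claim}\label{spread}
If $V$ has spread at most $\nu$, where $\nu\ge1$, then some refinement of $V$ has spread at most $\nu-1$.
\end{claim}

\begin{proof}
\emph{Step 1: ultrafilters on blocks.} A \emph{piece} is a non-empty tuple of length at most $r$ within one class. For $U\subseteq V$, let $\Pi(U)$ be the set of pieces contained in $U$. A set of pieces is \emph{rich} if it includes $\Pi(U)$ for some large $U$. By (H), rich sets are non-empty. By Claim \ref{finite} and Zorn's lemma, there is a filter $\F$ on $\Pi(V)$, maximal among those which consist of rich sets and contain $\Pi(V\setminus F)$ for every finite set $F$ of active elements.

Large sets contain blocks of all indices. So for each $j$ there is an ultrafilter $p_j$ on the enumerated blocks of index $j$ such that, for each $P\in\F$, we have $\Pi(e)\subseteq P$ for $p_j$-almost all $e$. By (H), there is also an ultrafilter $q$ on the $Q$-free blocks with this property, along which the index tends to infinity. We show:
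\begin{enumerate}
\item[$(*)$] if $P$ meets every member of $\F$, then $q$-almost every block contains a piece in $P$.
\end{enumerate}
Suppose not, and let $P'\in\F$. We can choose blocks $e_0,e_1,\dots$ of increasing indices, with $\Pi(e_n)\subseteq P'\setminus P$, such that no class meets two of them. Every piece of their union lies in a single $e_n$, so $P'\setminus P$ is rich. By maximality, the complement of $P$ belongs to $\F$, a contradiction.

\emph{Step 2: a generic union of blocks.} Let $C$ be a $|V|^+$-saturated elementary extension of $V$, inside a monster model. Write $\forall^p x$ for ``for $p$-almost all $x$''. Choose tuples $a_0,a_1,\dots$ such that, for every formula $\theta$ over $C$,
\begin{equation}\label{tensor}
\theta(a_0,\dots,a_n)\iff\forall^{p_0}x_0\cdots\forall^{p_n}x_n\ \theta(x_0,\dots,x_n).\tag{$\dagger$}
\end{equation}
Then $a_j$ is a block of index $j$, and $U:=\bigcup_j a_j$ refines $V$. Divide the active entries of $a_j$ into classes in the way that $p_j$-almost all blocks are divided.

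For almost all $(x_0,\dots,x_n)$, in the sense of \eqref{tensor}, no class of $V$ meets two of the $x_j$. Hence the active parts of the $a_j$ are pairwise disjoint, and each $Q$-tuple of $U$ meets at most $\nu$ classes of $U$. Furthermore:
\begin{enumerate}
\item[$(**)$] if $y_1,\dots,y_m$ are pieces of $U$ of total length $r$, there are $y'_a$ with $\tp(y'_a/C)=\tp(y_a/C)$ such that $Q(y'_1,\dots,y'_m)$ fails.
\end{enumerate}
Indeed, let $\theta_a\in\tp(y_a/C)$. By \eqref{tensor} and the choice of the $p_j$, the set of pieces of $V$ satisfying $\theta_a$ meets every member of $\F$. By $(*)$, a single $Q$-free block contains a solution of each of $\theta_1,\dots,\theta_m$. Compactness gives $(**)$.

\emph{Step 3: sets with few types can be avoided.} Apply Lemma \ref{sep} to the theory of $V$, setting $\Delta_{r+1}:=\emptyset$ and $\Delta_i:=\Delta_{i+1}'$ for $i=r,\dots,0$. We show:
\begin{enumerate}
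\item[$({*}{*}{*})$] if $X_0\subseteq U\setminus I$ is $\Delta_0$-finite over $C$, then $U\setminus X_0$ is large.
\end{enumerate}
Use Lemma \ref{sep} repeatedly and intersect the resulting sets with $U\setminus I$. This gives $X_0\subseteq X_1\subseteq\dots\subseteq X_r\subseteq U\setminus I$ with two properties. For $i<r$, the tuples of $X_i$ have finitely many $Q$-types over $Z_i:=U\setminus(I\cup X_{i+1})$. Also, the tuples of $X_r$ have finitely many $Q$-types over $C$; we take these types as labels.

By Claim \ref{finite} and (H), there are $Q$-free blocks $e_0,e_1,\dots$ in $U$, of increasing indices, whose active parts lie in disjoint consecutive groups of the $a_j$. We verify the hypothesis of Claim \ref{labels} for $X_r$.

Let $y_b$ be a tuple from $e_{n_b}\cap X_r$, with $n_1<\dots<n_m$. The product of the ultrafilters $p_j$ of its group projects to an ultrafilter $u_b$ on tuples of $V$, whose limit type over $C$ is $\tp(y_b/C)$. By \eqref{tensor},
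\[
Q(y_1,\dots,y_m)\iff\forall^{u_1}x_1\cdots\forall^{u_m}x_m\ Q(x_1,\dots,x_m).
\]
Fix $b$. Let $c$ be a tuple of $C$ realizing the type over $V$ given by the product of $u_{b+1},\dots,u_m$. For $x_1,\dots,x_{b-1}$ in $V$, we have
\[
\forall^{u_b}x_b\cdots\forall^{u_m}x_m\ Q(x_1,\dots,x_m)\iff Q(x_1,\dots,x_{b-1},y_b,c).
\]
Thus, whatever the other ultrafilters are, the iterated limit depends on $u_b$ only through the label of $y_b$. Changing the ultrafilters one at a time, we see that it depends only on the sequence of labels.

Name $X_0,\dots,X_r$. Apply Claim \ref{labels} to $X_r$, and then Claim \ref{split} to each pair $(X_i,Z_i)$. In the resulting refinement, $X_0$ is idle. Indeed, a $Q$-tuple with an entry in $X_0$ must have an entry outside $X_r$. It then misses one of the $r$ sets $X_{i+1}\setminus X_i$. So it lies in $X_i\cup Z_i$ and meets both sets, which is impossible. Now Claim \ref{idle} gives $({*}{*}{*})$.

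\emph{Step 4: the new classes.} Take the sets $X(y)$ of Lemma \ref{replace} for $\Delta_0$. By $({*}{*}{*})$, we can choose blocks $g_0,g_1,\dots$ in $U$, of increasing indices, so that $g_n$ avoids the following for every $k<n$: the classes met by $g_k$, and the active elements of $X(y)$ for each piece $y$ contained in $g_k$. These sets have a $\Delta_0$-finite union. Let $V':=\bigcup_n g_n$, and take the non-empty sets $g_n\setminus I$ as its classes.

Suppose that a $Q$-tuple of $V'$ meets at least $\nu$ new classes. It meets at most $\nu$ classes of $U$, and each of these meets at most one $g_n$. So it consists of $\nu$ pieces $y_1,\dots,y_\nu$ of $U$, lying in $g_{n_1},\dots,g_{n_\nu}$ with $n_1<\dots<n_\nu$. By Lemma \ref{replace}, $Q(y'_1,\dots,y'_\nu)$ holds whenever $\tp(y'_a/C)=\tp(y_a/C)$ for all $a$. This contradicts $(**)$.
\end{proof}

\subsection{Proof of Proposition \ref{selfgen}}

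Expand $R$ by the definable relation $Q$ consisting of the enumerations of the copies of $B_0$. By Lemma \ref{decide}, some refinement decides $Q$. As a host, it contains blocks of all indices, so $Q$ is non-empty in it. Hence $B_0$ embeds in $B_j$ for all large $j$, and $(B_j)$ is not an antichain.\qed

\section{Tight sets and proofs of Theorems \ref{tame} and \ref{main}}

Let $R$ be monadically NIP with finite profile, and let $(B_j)_{j<\omega}$ be an antichain in $\A(R)$. We work in an $\aleph_1$-saturated elementary extension $\MM$ of $R$. As before, a set is \emph{large} if it contains copies of infinitely many $B_j$. It need no longer contain them all.

For $C$ finite, write $U\preceq_C V$ if for each finite $F\subseteq U$ there is an embedding of $C\cup F$ into $\MM$ which fixes $C$ pointwise and maps $F$ into $V$. This relation is transitive, and it becomes stronger as $C$ grows. It implies that $U\cap C\subseteq V$, and that $\A(T\cup U)\subseteq\A(T\cup V)$ for every $T\subseteq C$.

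\begin{lemma}\label{limit}
Let $C\subseteq C'$ be finite.
\begin{enumerate}[(a)]
\item If $U$ is countable and $U\preceq_C V$, there is an embedding $f$ of $C\cup U$, fixing $C$, such that $f(U)\preceq_{C'}V$.
\item Let $V_0\succeq_C V_1\succeq_C\cdots$ be non-empty sets, all including a set $T\subseteq C$. There is $V\supseteq T$, with $V\preceq_C V_n$ for all $n$, such that $C\cup V$ embeds every $B_j$ which embeds in all the sets $C\cup V_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a non-principal ultrafilter on $\omega$. Given countably many sequences $(v^\alpha_n)_{n<\omega}$ in $\MM$, saturation provides elements $v^\alpha$ realizing their joint limit type over $C'$. Since the profile is finite, any finitely many $v^\alpha$ have, for almost all $n$, the same quantifier-free type over $C'$ as the corresponding $v^\alpha_n$.

For (a), use the sequences $(f_n(u))_n$ for $u\in U$, where $f_n$ witnesses $U\preceq_C V$ on the first $n$ elements of $U$. For (b), use the constant sequences from $T$ and, for each relevant $j$, tuples from $V_n$ of length $|B_j|$ which together with $C$ contain a copy of $B_j$.
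\end{proof}

A large set $W$ is \emph{$C$-tight} if, for every $U\preceq_C W$,
\[
U\text{ is large}\iff C\cup U\text{ is large and }C\cap W\subseteq U.
\]
Every large set is $\emptyset$-tight. If $W$ is $C$-tight, so is every large $V\preceq_C W$, and then $C\cap V=C\cap W$.

\begin{lemma}\label{tight}
Let $W$ be $C$-tight, let $e\subseteq W$ be finite, and put $C':=C\cup e$. Then some $W'\preceq_{C'}W$ is $C'$-tight.
\end{lemma}

\begin{proof}
Let $D:=C'\cap W$. For $V\preceq_{C'}W$ disjoint from $C'$, put
\[
\mathcal T(V):=\{T\subseteq D: T\cup V\text{ is large}\}.
\]
The family $\mathcal T(W\setminus C')$ is non-empty. Choose $V$ with $\mathcal T(V)$ non-empty and minimal under inclusion. Choose a minimal $T\in\mathcal T(V)$, and set $W':=T\cup V$.

Let $U\preceq_{C'}W'$ and $U_0:=U\setminus C'$. Then $U\cap C'\subseteq T$ and $U_0\preceq_{C'}V$, so $\mathcal T(U_0)\subseteq\mathcal T(V)$. If $U$ is large, then $U\cap C'\in\mathcal T(V)$, and hence $U\cap C'=T$.

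Conversely, suppose that $C'\cup U$ is large and $T\subseteq U$. We have $D\cup U_0\preceq_C W$ and $C\cup(D\cup U_0)=C'\cup U$. As $W$ is $C$-tight, $D\cup U_0$ is large. By minimality, $\mathcal T(U_0)=\mathcal T(V)$. Therefore $U=T\cup U_0$ is large.
\end{proof}

\begin{lemma}\label{omit}
Let $W$ be $C$-tight. There are a large $W'\preceq_C W$ and a $B_j$ embedding in $W'$ with the following property: for every large $V\preceq_C W'$, there is a large $U\preceq_C V$ such that $C\cup U$ omits $B_j$.
\end{lemma}

\begin{proof}
Suppose not. We construct large sets $W=V_0\succeq_C V_1\succeq_C\cdots$. Given $V_n$, let $V'_n\preceq_C V_n$ be a large set omitting $B_n$ if there is one, and let $V'_n:=V_n$ otherwise. Choose $j_n>n$ such that $B_{j_n}$ embeds in $V'_n$. By our supposition, there is a large $V_{n+1}\preceq_C V'_n$ such that $C\cup U$ embeds $B_{j_n}$ for every large $U\preceq_C V_{n+1}$.

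Each $B_{j_n}$ embeds in every $C\cup V_k$. Let $V$ be given by Lemma \ref{limit}(b) with $T=C\cap W$. Then $C\cup V$ is large, and by tightness so is $V$.

Let $N$ be a large structure with $\A(N)\subseteq\A(V)$. By saturation and Lemma \ref{limit}(a), a countable large substructure of $N$ has a copy $U\preceq_C V$. If $N$ omits $B_n$, then $U$ was a candidate for $V'_n$, so $V$ omits $B_n$ too. Hence $V$ is self-generating for the infinite antichain of those $B_n$ which embed in it. But $V$ has finite profile and is monadically NIP by Theorem \ref{precoding}(a). This contradicts Proposition \ref{selfgen}.
\end{proof}

\subsection{Proof of Theorem \ref{tame}}

Choose $(B_j)$ within $\mathcal B$. We use the recursion by which Chakir and Pouzet extract an independent set from a separating chain of ideals \cite[Lemma 3.1]{cp}; Lemmas \ref{tight} and \ref{omit} supply the separation. We construct copies $e_n$ of members of the antichain, and sets $W_n$, such that, with $C_n:=\bigcup_{k<n}e_k$:
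\begin{enumerate}
\item[$(a_n)$] $W_n$ is $C_n$-tight;
\item[$(b_n)$] for each $k<n$, the set $W_n\cup\bigcup\{e_l:l<n,\ l\ne k\}$ omits $e_k$.
\end{enumerate}
Start with $W_0:=\MM$. Given $W_n$, take $W'\preceq_{C_n}W_n$ and $B_j$ from Lemma \ref{omit}, and let $e_n\subseteq W'$ be a copy of $B_j$. Lemma \ref{tight} gives a $C_{n+1}$-tight set $V\preceq_{C_{n+1}}W'$. By the choice of $W'$, there is a large $U\preceq_{C_n}V$ such that $C_n\cup U$ omits $e_n$. We may take $U$ countable and, by Lemma \ref{limit}(a), assume that $U\preceq_{C_{n+1}}V$. Put $W_{n+1}:=U$.

Then $(a_{n+1})$ holds, and so does $(b_{n+1})$ for $k=n$. For $k<n$, it follows from $(b_n)$ because $e_n\cup W_{n+1}\preceq_{C_n}W_n$. The conditions $(b_n)$ show that $(e_n)_{n<\omega}$ is independent.\qed

\subsection{Proof of Theorem \ref{main}}

Assume (i). Then (v) is clear, and Theorem \ref{higman} gives (ii) and (iv). The members of $\A$ of a given size form an antichain, so $\A$ is countable. An initial segment is determined by the finitely many minimal elements of its complement. This gives (iii).

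Suppose that $(e_n)$ is an independent sequence for $\A$. The map $X\mapsto\A(\bigcup_{n\in X}e_n)$ is an order embedding of the power set of $\omega$ into the set of ages included in $\A$. Likewise, $X\mapsto\bigcup_{n\in X}e_n$ embeds $[\omega]^{<\omega}$ in $\A$. So each of (ii)--(v) implies (vi).

Finally, suppose that $\A=\A(R)$ is not wqo. Being well-founded, it has an infinite antichain. If $R$ does not have finite profile, apply Lemma \ref{infprofile}. If $R$ is not monadically NIP, apply Theorem \ref{wild}. In the remaining case, apply Theorem \ref{tame}. Each yields an independent sequence, so (vi) implies (i).\qed

\end{document}
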